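\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Edge-Maximal Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flag upper bound conjecture predicts that, among flag $(2m-1)$-spheres with $n$ vertices, the join of $m$ cycles of nearly equal lengths has the most faces.
In this paper we prove the conjecture for the number of edges, together with uniqueness of the maximizer, whenever $n\ge cm$ for an absolute constant $c$.
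The result holds for all flag homology manifolds over $\mathbb{F}_2$ of odd dimension at least three. Every such manifold has at least $4m$ vertices.
\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face.
Such a complex is determined by its graph, so bounding its face numbers is a problem in extremal graph theory.

Without the flag condition, sharp upper bounds are due to Stanley~\cite{Stanley} for spheres and to Novik~\cite{Novik} for odd-dimensional homology manifolds.
In the flag case the expected maximizer is $J_m(n)$, the join of $m$ cycles whose lengths differ by at most one and add up to $n\ge 4m$.
Following work of Nevo and Petersen~\cite{NP} on $\gamma$-vectors, Lutz and Nevo~\cite[Conjecture 6.3]{LN} conjecture that $J_m(n)$ is the unique maximizer among flag $(2m-1)$-spheres.
Gal~\cite{Gal} proves the inequality for 3-spheres, and Zheng~\cite{Zheng3,Zheng5} proves the conjecture for flag 3- and 5-manifolds.
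In arbitrary odd dimension, Adamaszek~\cite{Ad} obtains the bound on edges, and Adamaszek and Hladk\'y~\cite{AH} obtain the bounds on all face numbers.
Both of these results fix $m$ and require $n$ to exceed an unspecified number $n_0(m)$.
Zheng~\cite{Survey} surveys the subject.

Our concern is how fast $n$ has to grow with the dimension.
We show that for edges, linear growth is enough.
There is an absolute constant $c$ such that, for $m\ge2$ and $n\ge cm$, every flag homology $(2m-1)$-manifold with $n$ vertices other than $J_m(n)$ has fewer edges than $J_m(n)$.
In particular, the theorem covers cycles of a fixed length while the dimension tends to infinity.
It is not the whole conjecture: our constant is very large, and we treat neither $n<cm$ nor the higher face numbers.

In Section~\ref{prelim}, we use Choi's recent proof~\cite{Choi} of Singer vanishing for right-angled Coxeter groups to place flag manifolds in a class of graphs that is suited to induction on the dimension.
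In Section~\ref{near}, we show that a nearly extremal graph in this class has a nearly complete neighborhood.
In Section~\ref{weighted}, we remove such a neighborhood with no error term and obtain an inequality for weighted graphs.
Section~\ref{manifolds} deduces the upper bound theorem, along with versions for vertex degrees, for eigenvalues, and for flag subcomplexes of manifolds.

\section{Preliminaries}\label{prelim}

\subsection{Independence complexes and manifolds}

We adopt the following conventions.

\begin{quote}
Graphs are finite and simple, and the graph with no vertices is allowed. Simplicial homology is taken over $\mathbb{F}_2$.
\end{quote}

For a vertex $v$ of a graph $G$ we write $N(v)$ for its set of neighbors and put $N[v]=N(v)\cup\{v\}$.
For a set $S$ of vertices, $N[S]$ is the union of the sets $N[v]$ with $v\in S$.
The number of independent sets of size $k$ is $i_k(G)$, and $G\sqcup H$ is the disjoint union.

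\begin{definition}{\em
The {\em independence complex} $\Ind(G)$ is the simplicial complex whose faces are the independent sets of $G$.
}\end{definition}

Every flag complex $\Delta$ equals $\Ind(G)$, where $G$ is the graph of missing edges of $\Delta$.
The link of a face $\sigma$ is then $\Ind(G-N[\sigma])$, and $\Ind(G\sqcup H)$ is the join of $\Ind(G)$ and $\Ind(H)$.
From now on, adjacency refers to $G$ unless we say otherwise.
We write $f_1(\Delta)$ for the number of edges of $\Delta$.

\begin{definition}{\em
A $(d-1)$-dimensional complex is a {\em homology manifold} if the link of each nonempty face $\sigma$ has the homology of a sphere of dimension $d-1-|\sigma|$.
It is a {\em homology sphere} if this also holds for $\sigma=\varnothing$.
}\end{definition}

Triangulations of closed manifolds, and homology manifolds over $\mathbb{Z}$, are homology manifolds in this sense.
The link of a nonempty face in a homology manifold is a homology sphere.

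\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers}

Let $\beta_j(G)\ge0$ be the $j$th $\ell^2$-Betti number of the right-angled Coxeter group with nerve $\Ind(G)$, and put $\beta_{-1}(G)=0$.
We need only the following formal properties, for which see Davis and Okun~\cite[Section 7]{DO}.

\begin{proposition}\label{formal}\mbox{}
\begin{enumerate}
\item The numbers $\beta_j(G)$ are the von Neumann dimensions of the reduced homology of a Hilbert chain complex whose $k$th term has dimension $2^{-k}i_k(G)$.
\item The graph with no vertices has $\beta_0=1$ and $\beta_j=0$ for $j>0$. The triangle has $\beta_1(K_3)=1/2$.
\item $\beta_j(G\sqcup H)=\sum_i\beta_i(G)\beta_{j-i}(H)$.
\item For every vertex $v$,
\begin{align*}
\beta_j(G)&\le\beta_j(G-v)+\tfrac12\beta_{j-1}(G-N[v]),\\
\beta_j(G-v)&\le\beta_j(G)+\tfrac12\beta_j(G-N[v]).
\end{align*}
\end{enumerate}
\end{proposition}

Part 3 is the K\"unneth formula.
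Part 4 comes from the exact sequence of the pair $(\Ind(G),\Ind(G-v))$, whose $j$th relative term has dimension $\frac12\beta_{j-1}(G-N[v])$.
Our one deep input is the next theorem, which is taken from a recent preprint.

\begin{theorem}\emph{\cite[Theorem 1.1 and Lemma 4.6]{Choi}}\label{singer}
If $\Ind(G)$ is a homology $(d-1)$-sphere, then $\beta_j(G)=0$ whenever $2j\ne d$.
\end{theorem}

\subsection{Admissible graphs}

Our induction deletes vertices, so it cannot stay among manifolds.
It will stay in the following class.

\begin{definition}{\em
Let $d$ be an integer. A graph $G$ is {\em $d$-admissible} if $\beta_j(H)=0$ whenever $\sigma$ is an independent set of $G$, $H$ is an induced subgraph of $G-N[\sigma]$, and $|\sigma|+2j>d$.
}\end{definition}

Taking $j=0$ and $H$ with no vertices, we see that every independent set of a $d$-admissible graph has size at most $d$.
In particular, $d\ge0$.

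\begin{lemma}[Reduction Lemma]\label{reduction}
Let $G$ be $d$-admissible.
\begin{enumerate}
\item Every induced subgraph of $G$ is $d$-admissible.
\item If $\tau$ is independent, then $G-N[\tau]$ is $(d-|\tau|)$-admissible.
\item If $T$ is a triangle, then $G-N[T]$ is $(d-2)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 2 are immediate from the definition.
For part 3, let $\sigma$ be independent in $G-N[T]$, let $H$ be an induced subgraph of $G-N[T\cup\sigma]$, and suppose $|\sigma|+2j>d-2$.
Then $H\sqcup T$ is an induced subgraph of $G-N[\sigma]$, and $|\sigma|+2(j+1)>d$.
By Proposition~\ref{formal}, $\frac12\beta_j(H)\le\beta_{j+1}(H\sqcup T)=0$.
\end{proof}

The passage from spheres to their induced subcomplexes in the next proof is due to Davis and Okun~\cite{DO}; compare~\cite[Corollary 4.8]{Choi}.

\begin{proposition}\label{admissible}
Suppose that $\Ind(G)$ is a homology $(d-1)$-sphere, or that $d$ is even and $\Ind(G)$ is a homology $(d-1)$-manifold.
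Then $G$ is $d$-admissible.
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=0$, then $G$ has no vertices and the claim is clear.
Let $d\ge1$.
For each vertex $v$, the complex $\Ind(G-N[v])$ is a homology $(d-2)$-sphere, so $G-N[v]$ is $(d-1)$-admissible.
This verifies the definition for nonempty $\sigma$.
It remains to show that $\beta_j(H)=0$ for all induced subgraphs $H$ of $G$ when $2j>d$.

In the case of a sphere, $\beta_j(G)=0$ by Theorem~\ref{singer}.
We also have $\beta_j(H-N[v])=0$ for each vertex $v$ of each $H$.
Thus $\beta_j(H-v)\le\beta_j(H)$ by Proposition~\ref{formal}, and the claim follows by deleting vertices from $G$ one at a time.

If $d$ is even, then $2(j-1)>d-1$, so $\beta_{j-1}(H-N[v])=0$.
Thus $\beta_j(H)\le\beta_j(H-v)$, and the claim follows by adding vertices one at a time to the graph with no vertices.
\end{proof}

\section{Nearly complete neighborhoods}\label{near}

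The graph of missing edges of $J_m(n)$ is a disjoint union of $m$ nearly complete graphs.
This section addresses the following question.

\begin{quote}
When must an admissible graph contain at least one piece of this kind?
\end{quote}

We fix some constants for the rest of the paper. All logarithms are natural.
\begin{equation}\label{constants}
\begin{gathered}
\alpha=10^{-6},\qquad \eta=\alpha^2,\qquad \rho=10^{-4}\eta^2,\qquad \lambda=\log(1/\rho),\\
\xi=\frac12\left(\frac{\rho}{30\lambda}\right)^{1/\rho},\qquad
\varepsilon=\xi e^{-4/\rho},\qquad c=\lceil1/\varepsilon\rceil .
\end{gathered}
\end{equation}
Note that $\lambda>3$ and $6\xi\le\rho\le\alpha$.

A \emph{weighting} of a graph with vertex set $V$ assigns a number $x_v\ge0$ to each $v\in V$.
We write $x(S)=\sum_{v\in S}x_v$.

\begin{definition}{\em
A weighting is {\em light} if $0<x_v\le\xi$ and $x(N[v])\le1$ for every vertex $v$.
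}\end{definition}

\begin{lemma}[Counting Lemma]\label{counting}
Let $x$ be a light weighting of a $d$-admissible graph $G$, where $d\ge1$.
Let $Z_k$ be the sum of $\prod_{v\in\sigma}x_v$ over the independent sets $\sigma$ of size $k$.
Then
\[
Z_k\le 30^d(2\xi)^{k-d/2}\qquad\text{for all }k>d/2.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor d/2\rfloor$, and let $H$ be an induced subgraph of $G$.
In the chain complex of $H$ from Proposition~\ref{formal}, let $r_k$ be the dimension of the closure of the image of the $k$th boundary map.
Then $2^{-k}i_k(H)=r_k+r_{k+1}+\beta_k(H)$, and $\beta_k(H)=0$ for $k>m$.
Hence
\begin{equation}\label{tail}
0\le\sum_{k=m+1}^{d}(-1)^{k-m-1}2^{-k}i_k(H)=r_{m+1}\le2^{-m}i_m(H).
\end{equation}
For $0<s\le1$, form $H$ by keeping each vertex $v$ independently with probability $sx_v/\xi$.
Then $\E\, i_k(H)=(s/\xi)^kZ_k$.
Taking expectations in \eqref{tail} and dividing by $(s/2\xi)^m$, we find that the polynomial
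\[
p(s)=\sum_{k=m+1}^d\left(-\frac{s}{2\xi}\right)^{k-m}Z_k
\]
satisfies $|p(s)|\le Z_m$ on $[0,1]$.

By Lagrange interpolation,
\[
p(s)=\sum_{i=0}^dp(i/d)\prod_{\substack{0\le j\le d\\ j\ne i}}\frac{ds-j}{i-j}.
\]
So each coefficient of $p$ has absolute value at most
\[
Z_m\sum_{i=0}^d\frac{(2d)^d}{i!\,(d-i)!}=Z_m\frac{(4d)^d}{d!}\le(4e)^dZ_m .
\]
A maximal independent set $\sigma$ has $N[\sigma]=V$, so $x(V)\le|\sigma|\le d$, and $Z_m\le x(V)^m/m!\le e^d$.
Therefore $Z_k\le(4e^2)^d(2\xi)^{k-m}$.
The lemma follows because $4e^2<30$ and $2\xi<1$.
\end{proof}

Thus independent sets of size well above $d/2$ are very rare.
On the other hand, if no neighborhood is nearly complete, such sets are easy to find.
To see this we add a second round to the random ordering proof of the Caro--Wei bound~\cite{Caro,Wei}.

\begin{proposition}\label{clique}
Let $x$ be a light weighting of a $d$-admissible graph $G$, where $d\ge1$, and suppose $x(V)\ge(1-\rho)d/2$.
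Then some closed neighborhood $K=N[v]$ satisfies
\begin{equation}\label{dense}
\sum_{u\in K}x_u\,x(N[u]\cap K)\ge1-\eta .
\end{equation}
\end{proposition}

\begin{proof}
Put $\mu=x(V)$, $b_v=1-x(N[v])$ and $r_{uv}=x(N[u]\setminus N[v])$, and let
\[
B=\sum_vx_vb_v,\qquad R=\sum_v\sum_{u\in N(v)}x_vx_ur_{uv}^2 .
\]
Suppose that \eqref{dense} fails for every $v$.
Since $x(N[u]\cap N[v])=1-b_u-r_{uv}$, this means that
\[
b_v+\sum_{u\in N[v]}x_u(b_u+r_{uv})>\eta\qquad\text{for every }v.
\]
Multiply by $x_v$, sum over $v$, and use $r_{uv}\le\eta/2+r_{uv}^2/(2\eta)$.
We obtain $\eta\mu\le2B+\eta\mu/2+R/(2\eta)$, and so
\begin{equation}\label{BR}
B+R\ge4\eta B+R\ge\eta^2\mu .
\end{equation}

Give the vertices independent arrival times $t_v$, where $t_v$ is exponentially distributed with rate $x_v$.
Among the vertices with $t_v\le\lambda$, let $I_1$ consist of those with no earlier neighbor.
Let $I_2$ consist of those with exactly one earlier neighbor, that neighbor itself having at least two earlier neighbors.
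The sets $I_1$ and $I_2$ are disjoint, and $I=I_1\cup I_2$ is independent.
Indeed, if $v\in I$ has an earlier neighbor $u$, then $u$ has two earlier neighbors, so $u\notin I$.

For the first set we have
\[
\Prob(v\in I_1)=\int_0^\lambda x_ve^{-(1-b_v)t}\,dt
\ge x_v\int_0^\lambda e^{-t}(1+b_vt)\,dt\ge x_v\left(1-\rho+\frac{b_v}2\right).
\]
For the second, choose $u\in N(v)$ and a two-element subset $\{w,w'\}$ of $N[u]\setminus N[v]$.
Consider the event that $t_w,t_{w'}\le1<t_u\le2<t_v\le3$ and all other vertices of $N[u]\cup N[v]$ arrive after time 3.
It implies $v\in I_2$, and its probability is at least
\[
x_vx_ux_wx_{w'}\,e^{-3x(N[u]\cup N[v])}\ge e^{-6}x_vx_ux_wx_{w'} .
\]
For fixed $v$ these events are disjoint.
The sum of $x_wx_{w'}$ over the choices of $\{w,w'\}$ is at least $(r_{uv}^2-\xi)/2$.
As $2e^6<1000$, it follows that
\[
\Prob(v\in I_2)\ge x_v\Bigl(10^{-3}\sum_{u\in N(v)}x_ur_{uv}^2-\xi\Bigr).
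\]
Summing over $v$ and using \eqref{BR} and $10^{-3}\eta^2=10\rho$, we get
\begin{equation}\label{lower}
\E|I|\ge(1-\rho-\xi)\mu+10^{-3}(B+R)\ge(1+8\rho)\mu\ge\frac d2+3\rho d .
\end{equation}

Now let $k$ be the least integer greater than $d/2+\rho d$.
We always have $|I|\le d$, so $\Prob(|I|\ge k)=0$ if $k>d$.
If $k\le d$, then the inequality $\Prob(t_v\le\lambda)\le\lambda x_v$ and Lemma~\ref{counting} give
\[
\Prob(|I|\ge k)\le\lambda^kZ_k\le\bigl(30\lambda(2\xi)^\rho\bigr)^d=\rho^d\le\rho .
\]
Hence $\E|I|\le d/2+2\rho d$, which contradicts \eqref{lower}.
\end{proof}

\section{Weighted graphs}\label{weighted}

Proposition~\ref{clique} is approximate, while the bound we want is exact.
This raises our next question.

\begin{quote}
Can a nearly complete neighborhood be removed at no greater cost than one cycle of a join?
\end{quote}

We measure cost by optimizing over weightings, in the manner of Motzkin and Straus~\cite{MS}.
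For sets $S$ and $S'$ of vertices, let $e(S,S')$ be the sum of $x_ux_v$ over the ordered pairs of adjacent vertices $u\in S$, $v\in S'$.
The function suited to joins of cycles is $2x(V)-3\sum_vx_v^2-e(V,V)$, but its maximizers need not be light.
We therefore add a penalty for large weights.
The penalty grows slowly enough that a set of small total weight remains cheap to delete.
Define
\[
g(t)=\begin{cases}3t^2,&0\le t\le\varepsilon,\\[2pt]
3t^2+\dfrac\rho2\left(t\log\dfrac t\varepsilon-t+\varepsilon\right),&t\ge\varepsilon.\end{cases}
\]
This function is continuously differentiable.
For $t\ge\varepsilon$ we have $g'(t)=6t+\frac\rho2\log(t/\varepsilon)$ and $tg'(t)-g(t)=3t^2+\frac\rho2(t-\varepsilon)$.
So \eqref{constants} gives the following properties.
\begin{itemize}
\item[(a)] $g(t)\ge3t^2$ and $g'(t)\ge6t$ for all $t\ge0$.
\item[(b)] $g'(t)>2$ for $t\ge\xi$.
\item[(c)] $tg'(t)-g(t)\le\rho t$ for $0\le t\le\xi$.
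\end{itemize}

\begin{definition}{\em
The {\em value} of a set $S$ of vertices under a weighting $x$ is
\[
L_x(S)=\sum_{v\in S}\bigl(2x_v-g(x_v)\bigr)-e(S,S).
\]
The weighting is {\em optimal} if it maximizes $L_x(V)$, and {\em positive} if every $x_v>0$.
}\end{definition}

Optimal weightings exist, since $L_x(V)\le\sum_v(2x_v-3x_v^2)$.

\begin{lemma}[Deletion Lemma]\label{deletion}
Let $x$ be a positive optimal weighting. Then $x$ is light, $L_x(V)\le(1+\rho)x(V)$, and every $W\subseteq V$ satisfies
\[
L_x(V)\le L_x(V\setminus W)+x(W)\bigl(\rho+x(W)\bigr).
\]
\end{lemma}

\begin{proof}
All partial derivatives of $L_x(V)$ vanish, so $2x(N(v))=2-g'(x_v)$ for each $v$.
Then (b) gives $x_v\le\xi$, and (a) gives $x(N[v])\le1-2x_v$. So $x$ is light.
Next, by (c),
\begin{align*}
L_x(V)-L_x(V\setminus W)&=\sum_{v\in W}\bigl(2x_v-g(x_v)\bigr)-2e(W,V)+e(W,W)\\
&=\sum_{v\in W}\bigl(x_vg'(x_v)-g(x_v)\bigr)+e(W,W)\\
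&\le\rho\,x(W)+e(W,W).
\end{align*}
Both inequalities follow, since $e(V,V)\le x(V)$ and $e(W,W)\le x(W)^2$.
\end{proof}

The next theorem is the core of the paper.
Its case division is related to an argument of Adamaszek and Hladk\'y~\cite{AH}, who use the van Kampen--Flores obstruction to show that each part of a nearly extremal complex has maximum degree at most two.
Here we control only one part, and we know nothing about the structure of the rest of the graph.

\begin{theorem}\label{main-weighted}
Let $G$ be $d$-admissible. Then $L_x(V)\le d/2$ for every weighting $x$.
If equality holds for a positive weighting, then $d$ is even and $G$ is a disjoint union of $d/2$ graphs, each the complement of a nonempty 2-regular graph.
\end{theorem}

\begin{proof}
We use induction on $d$. For $d=0$ the graph has no vertices, so let $d\ge1$.
An optimal weighting remains optimal when the vertices of weight zero are deleted, and the graph remains $d$-admissible.
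It is therefore enough to take a positive optimal weighting $x$ with $L_x(V)\ge d/2$, and to show that $L_x(V)=d/2$ and that $G$ has the stated form.
We write $L$ for $L_x$.

By Lemma~\ref{deletion}, $x$ is light and $x(V)\ge(1-\rho)d/2$.
Let $K$ be the set given by Proposition~\ref{clique}.
For every vertex $u$ of $G$, put $a_u=1-x(N[u]\cap K)$.
Since $x$ is light,
\begin{equation}\label{outside}
x(N[u]\setminus K)\le a_u .
\end{equation}
By \eqref{dense}, we have $1-\eta\le x(K)\le1$ and $\sum_{u\in K}x_ua_u\le\eta$.
Define
\[
A=\{u\in V:a_u\le1/20\},\qquad A_0=\{u\in K:a_u\le\alpha\}\subseteq A .
\]
Then $x(K\setminus A_0)\le\eta/\alpha=\alpha$. Consequently
\begin{equation}\label{core}
x(A_0)\ge1-2\alpha,\qquad\text{and}\qquad x(N[u]\setminus A)\le2\alpha\ \text{ for all }u\in A_0 .
\end{equation}
There are two cases.

\medskip
\textbf{Case I}. Some vertex of $A$ is nonadjacent to three other vertices of $A$.

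Let $v$ be such a vertex, let $T$ consist of three such non-neighbors, and put $W=N[T\cup\{v\}]$.
If $T$ is a triangle, then it is a triangle of $G-N[v]$.
If it is not, then $T\cup\{v\}$ contains an independent set of size three.
Either way, $G-W$ is $(d-3)$-admissible by Lemma~\ref{reduction}.
By \eqref{outside}, $x(W)\le x(K)+4/20\le6/5$.
So Lemma~\ref{deletion} and the induction hypothesis give
\[
L(V)\le\frac{d-3}2+\frac65\left(\rho+\frac65\right)<\frac d2 .
\]
This contradicts our assumption, so Case I does not occur.

\medskip
\textbf{Case II}. Each vertex of $A$ is nonadjacent to at most two other vertices of $A$.

Let $F$ be the complement of the subgraph induced by $A$. Expanding $x(A)^2$ shows that
\[
e(A,A)+3\sum_{u\in A}x_u^2=x(A)^2+\sum_{uv\in E(F)}(x_u-x_v)^2+\sum_{u\in A}(2-\deg_Fu)\,x_u^2 .
\]
Together with (a), this gives
\begin{equation}\label{one}
L(A)\le2x(A)-x(A)^2\le1,
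\end{equation}
and $L(A)=1$ only if $F$ is 2-regular.

Choose $u_1,u_2,u_3$ independently from $A_0$, with probabilities proportional to their weights.
Let $\mathcal T$ be the event that they form a triangle.
At most three vertices of $A_0$, including $u_1$, fail to be adjacent to $u_1$.
So $u_1$ and $u_2$ fail to be adjacent with probability at most $3\xi/x(A_0)\le4\alpha$, and $\Prob(\mathcal T)\ge1-12\alpha$.
Put
\[
W=N[\{u_1,u_2,u_3\}]\setminus A,\qquad U=V\setminus(A\cup W).
\]
By \eqref{core}, $x(W)\le6\alpha$. So Lemma~\ref{deletion} gives
\begin{equation}\label{split}
L(V)\le L(A)+L(U)-D,\qquad\text{where }D=2e(A,U)-7\alpha\,x(W).
\end{equation}
When $\mathcal T$ occurs, the subgraph induced by $U$ is $(d-2)$-admissible by Lemma~\ref{reduction}, and so $L(U)\le(d-2)/2$.
Then \eqref{one} and \eqref{split} yield $L(V)\le d/2-D$.
Hence $D\le0$ whenever $\mathcal T$ occurs.

We now estimate $D$ on average. Let $s=e(A_0,V\setminus A)$.
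For $w\notin A$ put $p_w=x(N(w)\cap A_0)/x(A_0)$, so that $s=x(A_0)\sum_{w\notin A}x_wp_w$.
Since $\Prob(w\in W)\le3p_w$, we have $\E\,x(W)\le4s$.
For $w\notin A$ we also have $p_w\le0.95/(1-2\alpha)<0.96$, and therefore
\[
\Prob(\mathcal T\text{ and }w\in U)\ge(1-p_w)^3-12\alpha\ge64\alpha-12\alpha\ge50\alpha .
\]
Using $e(A,U)\ge e(A_0,U)$, we conclude that
\[
0\ge\E[\mathbf 1_{\mathcal T}D]\ge100\alpha s-28\alpha s .
\]
Thus $s=0$. As $x$ is positive, $W$ is always empty and $U=V\setminus A$.

Fix an outcome in $\mathcal T$. Then
\[
\frac d2\le L(V)=L(A)+L(U)-2e(A,U)\le1+\frac{d-2}2 .
\]
So $L(V)=d/2$, there are no edges between $A$ and $U$, the graph $F$ is 2-regular, and $L(U)=(d-2)/2$.
The induction hypothesis, applied to the subgraph induced by $U$, shows that $G$ has the stated form.
\end{proof}

\section{Manifolds with many edges}\label{manifolds}

We can now return to the original question.

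\begin{quote}
Which flag homology $(2m-1)$-manifolds with $n$ vertices have the most edges?
\end{quote}

Let $\Delta=\Ind(G)$ have $n$ vertices, and put
\[
\theta_v=\deg_Gv+3=n+2-\deg_\Delta v,
\]
where $\deg_\Delta v$ is the number of edges of $\Delta$ that contain $v$.
In a join of cycles, $\theta_v$ is the length of the cycle that contains $v$.
In general,
\begin{equation}\label{theta}
\sum_v\theta_v=n^2+2n-2f_1(\Delta).
\end{equation}
If all weights are at most $\varepsilon$, then the penalty vanishes, and
\begin{equation}\label{small}
L_x(V)=\sum_v\bigl(2x_v-\theta_vx_v^2\bigr)+\sum_{uv\in E(G)}(x_u-x_v)^2 .
\end{equation}

\begin{theorem}\label{main}
Let $c$ be the absolute constant in \eqref{constants}, let $m\ge2$, and let $\Delta$ be a flag homology $(2m-1)$-manifold with $n\ge cm$ vertices.
Then
\[
f_1(\Delta)\le f_1(J_m(n)),
\]
with equality if and only if $\Delta$ is isomorphic to $J_m(n)$.

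The inequality holds more generally for $\Delta=\Ind(G)$, where $G$ is any $2m$-admissible graph with $n\ge cm$ vertices.
\end{theorem}

\begin{proof}
By Proposition~\ref{admissible}, in either situation $\Delta=\Ind(G)$ for a $2m$-admissible graph $G$.
Let $q=\lfloor n/m\rfloor\ge c$, and put $x_v=1/\max\{\theta_v,q\}\le\varepsilon$.
We claim that
\begin{equation}\label{round}
q(q+1)\bigl(2x_v-\theta_vx_v^2\bigr)\ge2q+1-\theta_v .
\end{equation}
If $\theta_v\ge q$, the left side minus the right side is $(\theta_v-q)(\theta_v-q-1)/\theta_v$, which is nonnegative because $\theta_v$ is an integer.
If $\theta_v<q$, the difference is $(q-\theta_v)/q>0$.

Summing \eqref{round} and applying \eqref{small} and Theorem~\ref{main-weighted}, we get
\begin{equation}\label{final}
(2q+1)n-\sum_v\theta_v\le q(q+1)L_x(V)\le q(q+1)m .
\end{equation}
For a join of cycles of lengths $n_1,\dots,n_m\ge4$ with sum $n$, we have
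\begin{equation}\label{join}
\sum_v\theta_v=\sum_in_i^2=(2q+1)n-q(q+1)m+\sum_i(n_i-q)(n_i-q-1).
\end{equation}
The last sum is zero exactly when the join is $J_m(n)$.
So \eqref{final} says that $\sum_v\theta_v$ is at least as large for $\Delta$ as for $J_m(n)$.
By \eqref{theta}, this is the required inequality.

Suppose that $\Delta$ is a homology manifold and that equality holds.
Then $L_x(V)=m$, and $x$ is positive.
By Theorem~\ref{main-weighted}, $\Delta$ is the join of the clique complexes of $m$ nonempty 2-regular graphs.
Each factor has dimension at least one and $\dim\Delta=2m-1$, so each factor has dimension exactly one.
Each factor is also the link of a nonempty face, namely a union of edges chosen from the other factors.
It is therefore connected, and hence a single cycle of length at least four.
Finally, \eqref{join} shows that $\Delta$ is $J_m(n)$.
\end{proof}

For a homology $(2m-1)$-sphere, Gal's $\gamma$-numbers~\cite{Gal} satisfy $\gamma_1=n-4m$ and $\gamma_2=f_1-(4m-3)n+8m(m-1)$.
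In these terms, Theorem~\ref{main} says that for $n\ge cm$, the number $\gamma_2$ is at most the number of edges of the $m$-partite Tur\'an graph on $\gamma_1$ vertices.

The general form of the theorem applies to complexes that merely lie inside a manifold.

\begin{corollary}
Let $m\ge2$, and let $\Delta$ be a flag complex with $n\ge cm$ vertices.
If $\Delta$ is a subcomplex of a homology $(2m-1)$-manifold $M$, not necessarily flag, then $f_1(\Delta)\le f_1(J_m(n))$.
\end{corollary}

\begin{proof}
Subdivide $M$ barycentrically relative to $\Delta$.
The result is a homology manifold $M'$ with one vertex $\hat\sigma$ for each face $\sigma$ of $M$ outside $\Delta$, in addition to the vertices of $\Delta$.
Its faces are the sets $\tau\cup\{\hat\sigma_1,\dots,\hat\sigma_k\}$ with $k\ge0$, $\tau\in\Delta$ and $\tau\subset\sigma_1\subset\dots\subset\sigma_k$.
Since $\Delta$ is flag, this condition can be checked on pairs of vertices, so $M'$ is flag.
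Moreover, $\Delta$ is an induced subcomplex of $M'$.
By Proposition~\ref{admissible} and Lemma~\ref{reduction}, the graph of missing edges of $\Delta$ is $2m$-admissible, and Theorem~\ref{main} applies.
\end{proof}

Other choices of weights give further inequalities. The next one has no hypothesis on $n$.

\begin{corollary}\label{degrees}
Let $\Delta$ be a flag homology $(d-1)$-sphere, or a flag homology $(d-1)$-manifold with $d$ even. Then
\[
\sum_v\frac{2}{\max\{\theta_v,c\}}\le d .
\]
Equality holds for every join of cycles of length at least $c$.
\end{corollary}

\begin{proof}
Put $x_v=1/\max\{\theta_v,c\}$. Then $2x_v-\theta_vx_v^2\ge x_v$, so the inequality follows from \eqref{small}, Proposition~\ref{admissible} and Theorem~\ref{main-weighted}.
In a join, each cycle of length at least $c$ contributes 2 to the sum.
\end{proof}

The expression $2/(\deg_Gv+3)$ is familiar from the triangle-free case of Fajtlowicz's bound on the independence number~\cite{Faj}, local forms of which are studied by Kelly and Postle~\cite{KP}.
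We recall the idea of deriving such degree bounds from a Motzkin--Straus form with an enlarged diagonal from work of Abiad, Kumar and Pragada on that topic.
None of those results is used here.

\begin{corollary}
Let $m\ge2$, and let $\Delta$ be a flag homology $(2m-1)$-manifold with $n\ge2cm$ vertices.
Then the largest adjacency eigenvalue $\Lambda$ of the 1-skeleton of $\Delta$ is at most $(1-1/m)n+2$.
The bound is attained by $J_m(n)$ when $m$ divides $n$.
\end{corollary}

\begin{proof}
We may assume $\Lambda\ge n/2$.
Let $x$ be a nonnegative eigenvector for $\Lambda$ with $x(V)=m$.
Then $\Lambda x_v\le m$, so $x_v\le\varepsilon$ for all $v$.
Since $e(V,V)=m^2-(\Lambda+1)\sum_vx_v^2$, Theorem~\ref{main-weighted} gives
\[
m\ge L_x(V)=2m-m^2+(\Lambda-2)\sum_vx_v^2\ge2m-m^2+(\Lambda-2)\frac{m^2}n ,
\]
which is the stated bound.
If $m$ divides $n$, the 1-skeleton of $J_m(n)$ is regular of degree $(1-1/m)n+2$.
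\end{proof}

\section{Directions for further research}

We have determined the flag homology $(2m-1)$-manifolds with the most edges whenever $n/m$ is at least an absolute constant.
The values in \eqref{constants} give $c<\exp(10^{30})$.
Tuning them will not reach $c=4$, because Lemma~\ref{counting} is useful only for small weights.
The edge case of the conjecture would follow for all $n$ if Theorem~\ref{main-weighted} held with $g(t)=3t^2$ throughout.
We do not know whether it does.

For flag $2m$-spheres, the conjectured maximum is attained by the suspension of $J_m(n-2)$; see~\cite[Conjecture 18]{AH}.
Taking all weights equal to $(2m+1)/(2n)$ in Theorem~\ref{main-weighted} shows that such a sphere has at most
\[
\left(\frac12-\frac1{2m+1}\right)n^2+n
\]
edges when $n\ge c(m+1)$.
The conjectured leading coefficient is $\frac12-\frac1{2m}$.
An exact result would have to allow one factor of the join to be an arbitrary flag 2-sphere, and Case I of Theorem~\ref{main-weighted} is too coarse for that.

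Finally, one can ask for a linear threshold for the higher face numbers.
Lemmas~\ref{reduction} and~\ref{counting} are not specific to edges.
What is missing is an analogue of the value $L_x$ that is exact on joins of cycles and still satisfies Lemma~\ref{deletion}.

\end{document}
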